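# A Blow-up Trichotomy for Semilinear Heat Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution of $u_t=\Delta u+f(u)$ may blow up at a single point, on a bounded region, or everywhere. We determine which of these occurs for every non-decreasing, locally Lipschitz source term $f$ with $f(0)=0$. The answer depends on the single number
$$\Lambda=\limsup_{s\to\infty}\sqrt{\frac{f(s)}{s}}\int_s^\infty\frac{dz}{f(z)}.$$
In every dimension, the blow-up set of a radially decreasing solution is a ball whose radius lies between $\Lambda$ and $\pi\Lambda$, and the constant $\pi$ is optimal. For compactly supported data without symmetry, the blow-up set is bounded if and only if $\Lambda<\infty$, and in one dimension it is finite if and only if $\Lambda=0$. For convex $f$, single-point blow-up is equivalent to $f(s)/(s\log^2s)\to\infty$. By contrast, a non-convex source lying between two superlinear powers can produce blow-up everywhere.

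## 1. Introduction

This paper concerns the set of points at which a non-negative solution of
$$u_t=\Delta u+f(u),\qquad u(0)=\phi \tag{1.1}$$
blows up. We assume only that $f$ is locally Lipschitz, non-decreasing and zero at the origin. For monotone sources, Laister, Robinson, Sierżęga and Vidal-López [13] characterised local existence in Lebesgue spaces, and Laister and Sierżęga [14] developed the well-posedness theory in $L^1$. The latter authors asked whether the theory of blow-up can be freed from power-law structure in the same way, and in [15] they treated Fujita's problem for a class of convex sources. Here we answer their question for the blow-up set, over the whole monotone class.

For $f(s)=s^p$, Weissler [20] gave the first examples of blow-up at a single point. Mueller and Weissler [16] and Friedman and McLeod [5] extended this to radially decreasing solutions and wider classes of sources. The method of [5], which remains the standard one, needs an increasing convex function $G$ such that, for large $s$,
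$$f'G-fG'\ge c\,GG'\quad(c>0),\qquad \int^\infty\frac{ds}{G(s)}<\infty. \tag{1.2}$$
Under a structural hypothesis of a similar kind, Chen and Matano [4] proved that the blow-up set is finite in one dimension. Finer results are known for subcritical powers [8, 19] and for their slowly varying perturbations [3]. See [17] for a survey.

Weaker sources behave differently. For $f(s)=(1+s)\log^\beta(1+s)$, blow-up takes place at a point if $\beta>2$, on a bounded region if $\beta=2$, and everywhere if $1<\beta<2$. This goes back to the work collected in [18] and to Lacey [12]. Galaktionov and Vázquez [6, 7] explained it through a limiting Hamilton–Jacobi equation, which yields the radius $\pi$ when $\beta=2$.

Conditions such as (1.2) restrict the derivative of $f$ and not just its growth. For instance, (1.2) fails if $f$ is constant on intervals at arbitrarily high levels, however quickly $f$ grows. Two questions are left open:

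- (Q1) For which $f$ do radially decreasing solutions blow up at one point only?
- (Q2) For which $f$ do compactly supported data have a bounded blow-up set?

We know of no earlier necessary and sufficient condition for either, even for convex $f$. We show that both are decided by the number $\Lambda\in[0,\infty]$ defined in the abstract. Our main result, Theorem 2.7, states that the blow-up radius $R$ of every radially decreasing solution on $\mathbb R^n$ satisfies
$$\Lambda\le R\le\pi\Lambda. \tag{1.3}$$
So the answer to (Q1) is $\Lambda=0$, and the same theorem shows that the answer to (Q2) is $\Lambda<\infty$. No restriction is placed on the dimension, the growth of $f$ or the blow-up rate.

The lower bound in (1.3) has a simple interpretation. The level $s$ of the solution spreads at speed at least $\sqrt{f(s)/s}$, and it has time $\int_s^\infty dz/f(z)$ in which to do so. Theorem 2.2 makes this precise without symmetry, and also covers bounded domains.

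The upper bound is the main difficulty. We have no control of $f'$, and replacing $f$ by a regular majorant would change the blow-up time. Instead we write $f$ as a superposition of step functions and build a supersolution for each step. This shows that a time lag behind the spatially constant solution persists, in proportion to the time remaining (Lemma 2.3). A second barrier shows that the lag grows towards the interior of a ball (Lemma 2.4). Together they give two local criteria for boundedness, Theorems 2.5 and 2.6, which take the place of the non-degeneracy theorem of [8] and the gradient estimate of [5].

Section 3 treats convex sources, sources between two powers, one space dimension and blow-up at space infinity.

## 2. The Blow-up Set

### 2.1 Preliminaries

Throughout, $\Omega$ is either $\mathbb R^n$ or a smooth bounded domain. In the second case we impose zero Dirichlet conditions and extend solutions by zero. The datum $\phi$ is bounded and non-negative, and $u$ is the classical solution of (1.1). Its maximal existence time $T$ is assumed to be finite. The *blow-up set* $\Sigma$ is the closed set of points $x$ such that $u$ is unbounded on $B_r(x)\times(0,T)$ for every $r>0$. We write $B_r=B_r(0)$.

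The standing hypotheses are:

**(M)** $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz and non-decreasing, and $f(0)=0$.

**(B)** $H(s):=\displaystyle\int_s^\infty\frac{dz}{f(z)}$ is finite for large $s$.

We put $H(s)=\infty$ where $f(s)=0$. By monotonicity,
$$s/f(s)\le 2H(s/2)\to0\qquad\text{as }s\to\infty. \tag{2.1}$$
Let $\Phi=H^{-1}$, so that $\Phi(T-t)$ is the spatially constant solution which blows up at time $T$. The function $Z(\xi)=\Phi(1/\xi)$ satisfies
$$\xi^2Z'(\xi)=f(Z(\xi)),\qquad \limsup_{\xi\to\infty}\frac{Z'(\xi)}{Z(\xi)}=\limsup_{s\to\infty}\frac{f(s)H(s)^2}{s}=\Lambda^2. \tag{2.2}$$

All sub- and supersolutions below are continuous and satisfy their inequalities in the weak sense. When $u$ is compared with a non-negative supersolution in a ball not contained in $\Omega$, the comparison is made in the intersection.

For a ball $B$, let $p_B(x,t)$ solve the heat equation in $B$ with initial value $0$ and boundary value $1$. Then $p_B<1$ inside $B$. On each compact subset of the interior, $p_B\le e^{-c/t}$ for small $t$ and some $c>0$.

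The next lemma collects standard facts. For the reflection argument see [5, 10].

**Lemma 2.1.**

(a) *The function $H(u)+t$ is subcaloric wherever $f(u)>0$.*

(b) *Let $\Omega$ be $\mathbb R^n$ or a ball centred at $0$. If $\phi$, extended by zero, is radially non-increasing and not a.e. constant, then $u(t)$ is strictly radially decreasing in $\Omega$ for $t>0$.*

(c) *Let $\Omega=\mathbb R^n$. If $|z-x|<|z-y|$ for all $z\in\operatorname{supp}\phi$, then $u(y,t)<u(x,t)$ for $t>0$.*

(d) *For large $z$, let $t_z$ be the first time at which $\|u(t)\|_\infty=z$, and suppose that $u(x_z,t_z)=z$. Then $T-t_z\ge H(z)$. Moreover $u(t_z)\ge z/2$ on the ball of radius $\varepsilon_0\sqrt{z/f(z)}$ about $x_z$, where $\varepsilon_0\in(0,1)$ depends only on $\Omega$.*

*Proof.* Since $H$ is convex, $(\partial_t-\Delta)H(u)\le-1$, which is (a). Parts (b) and (c) follow from the strong maximum principle, applied to the difference between $u$ and its reflection in the hyperplane bisecting the two points being compared.

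The first claim in (d) follows by comparison with a spatially constant solution. For the second, put $\delta=z/f(z)$. On $[t_z-\delta,t_z]$ we have $u\le z$ and $f(u)\le z/\delta$. The heat semigroup satisfies $\|\nabla S(t)\psi\|_\infty\le Ct^{-1/2}\|\psi\|_\infty$, so the variation of constants formula gives $\|\nabla u(t_z)\|_\infty\le Cz/\sqrt\delta$. ∎

**Remark 2.1.** Under (M), condition (B) is necessary and sufficient for blow-up to occur. If it fails, spatially constant supersolutions are global. If it holds, suppose that $\phi\ge M$ on a fixed ball and that $u$ exists beyond time $1$. Then $u\ge cM$ on a smaller ball $B$ up to time $1$. Lemma 2.1(a) gives $1\le H(cM)+p_B(x,1)$ in $B$, which is false at the centre when $M$ is large.

### 2.2 Spreading

The subsolution in the following proof is of the kind used by Aronson and Weinberger [2]. The point is to place it below $u$ early enough, although $u$ may be a very thin spike.

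**Theorem 2.2** (Spreading.) *Let $\Lambda>0$. If $\Omega=\mathbb R^n$, suppose that $u(t)$ attains its maximum in a fixed ball for $0<t<T$. Then there is a limit $x_*\in\overline\Omega$ of maximum points of $u(t)$ with the following property. If $x\in\Omega$ can be joined to $x_*$ by a path in $\overline\Omega$ of length less than $\Lambda$, then $u(x,t)\to\infty$ as $t\to T$. In particular, $\Sigma=\overline\Omega$ if $\Lambda=\infty$.*

*Proof.* Fix $c\in(0,1)$. For a large level $s$, write $\sigma=s/f(s)$.

*Step 1.* Take $c<c_1<c_2<1$. Let $V=0$ on $(-\infty,0]$, and let
$$V(y)=\frac{c_2-c_1}{c_1}\,(e^{c_1y}-1)$$
until $V$ reaches $1$, where its slope is $c_2$. Continue $V$ as a $C^1$ function solving $V''=c_1V'-1$. Since $c_1c_2<1$, the slope falls to zero at some point $L$. Put $V=A:=V(L)$ on $[L,\infty)$. Then $V$ is non-decreasing and $c_1V'-V''\le\mathbf 1_{\{V\ge1\}}$ in the sense of distributions.

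Let $\rho=1+L+(n-1)/(c_1-c)$. For any path $X(t)$ with speed at most $c/\sqrt\sigma$, the function
$$v(x,t)=s\,V\big(\rho-|x-X(t)|/\sqrt\sigma\big)$$
satisfies
$$v_t-\Delta v\le (s/\sigma)(c_1V'-V'')\le f(s)\mathbf 1_{\{v\ge s\}}\le f(v).$$

*Step 2.* Let $M>1$ be a constant to be chosen, and suppose that $H(s)>(M+n+1)\sigma$. Put $\delta(z)=\sigma(Ms/z)^{2/(n+1)}$. Then
$$\int_s^{Ms}\frac{dz}{f(z)}+\int_{Ms}^\infty\delta(z)\frac{dz}{z}\le(M+n)\sigma.$$
Hence there is a least $z\ge Ms$ with $z/f(z)\ge\delta(z)=:\delta$, and
$$T-t_z\ge H(z)\ge H(s)-(M+n)\sigma>\sigma.$$

By Lemma 2.1(d), $u(t_z)\ge z/2$ on $B_{\varepsilon_0\sqrt\delta}(x_z)$. This ball lies in $\Omega$. By the interior ball condition, for large $s$ it lies in some ball $B_{2\rho\sqrt\sigma}(x')\subset\Omega$. By Hopf's lemma and scaling, the Dirichlet heat kernel of the larger ball at time $\sigma$ is at least $c'\sigma^{-n/2-1}d(x)d(y)$, where $d$ denotes distance to its boundary. Therefore
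$$u(t_z+\sigma)\ge c''z(\delta/\sigma)^{(n+1)/2}=c''Ms\qquad\text{on }B_{\rho\sqrt\sigma}(x'),$$
with $c''$ independent of $M$ and $s$. We fix $M$ so that $c''M\ge A$.

*Step 3.* Let $X$ start from $x'$ at time $t_z+\sigma$ and stay at distance at least $\rho\sqrt\sigma$ from $\partial\Omega$. Then $u\ge v$ by comparison. Before time $T$ the path can cover any length less than
$$c\,\big(H(s)/\sqrt\sigma-(M+n+1)\sqrt\sigma\big) \tag{2.3}$$
and then come to rest. At its end point, $u\ge s$ for all $t$ close to $T$.

Now take $c_k\to1$, with corresponding constants $M_k,\rho_k$. By (2.1) we can choose $s_k\to\infty$ with $H(s_k)/\sqrt{\sigma_k}\to\Lambda$ and $(M_k+\rho_k)\sqrt{\sigma_k}\to0$. Then Step 2 applies for large $k$, and (2.3) tends to $\Lambda$. Along a subsequence, $x_k'$ converges to some $x_*$. Since $\Omega$ is smooth, a path from $x_*$ to $x$ can be turned into an admissible path from $x'_k$ to $x$ at the cost of $o(1)$ in length. Thus $\liminf_{t\to T}u(x,t)\ge s_k$ for all large $k$. ∎

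### 2.3 Localisation

The function $u(x_0+\lambda x,\lambda^2t)$ solves (1.1) with source $\lambda^2f$, for which $\Lambda$ becomes $\Lambda/\lambda$. When working in a ball of radius $\rho>\pi\Lambda$, we may therefore assume that its centre is $0$, that $\Lambda<1$ and that $\rho>\pi$. By (2.2) there is then $\xi_0$ such that
$$Z'(\xi)\le Z(\xi)\qquad\text{for }\xi\ge\xi_0. \tag{2.4}$$

**Lemma 2.3.** *Let $\Lambda<1$. There is $c_0=c_0(n,f)>0$ with the following property. Let $\rho\ge2$, $0<d\le1$ and $0<t_0<T'\le T$. Suppose that $\tau_0:=T'-t_0\le c_0d^2$ and $0<\alpha\le c_0d^2$. If*
$$H(u)\ge T'-t\ \text{ on }\overline B_\rho\times[t_0,T'),\qquad H(u(t_0))\ge\tau_0+\alpha\ \text{ on }\overline B_\rho,$$
*then*
$$H(u)\ge(1+\alpha/2)(T'-t)\quad\text{on }\overline B_{\rho-d}\times[t_0,T').$$

*Proof.* *Step 1.* On $\overline B_\rho$ let $\zeta=\sin^2\big(\frac\pi2\min\{1,(\rho-|x|)/d\}\big)$. Then $|\nabla\zeta|^2\le\pi^2d^{-2}\zeta$ and $\Delta\zeta\ge-C_nd^{-2}\zeta$. Put
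$$\eta(x,t)=\alpha e^{-C_n(t-t_0)/d^2}\zeta(x).$$
If $c_0$ is small, then for $t_0\le t<T'$,
$$\eta_t\le\Delta\eta,\qquad|\nabla\eta|^2\le\eta/4,\qquad\eta\le\alpha\le\tfrac12,\qquad\eta\ge\alpha/2\ \text{ on }\overline B_{\rho-d}.$$
Write $\tau=T'-t$, $q=\tau/(1-\eta)$ and $r_0=2\tau_0$. We may assume that $r_0\le\min\{\frac12,1/\xi_0\}$. Note that $q\le r_0$. It suffices to prove that $u\le\Phi(q)$.

The function $g=f\circ\Phi=-\Phi'$ is non-increasing, so $d\nu=-g'(r)\,dr$ is a positive measure. We have
$$g(q)=g(r_0)+\int_0^{r_0}\mathbf 1_{\{r>q\}}\,d\nu(r), \tag{2.5}$$
$$\Phi(q)=\Phi(r_0)+g(r_0)(r_0-q)+\int_0^{r_0}(r-q)_+\,d\nu(r). \tag{2.6}$$

*Step 2.* We construct a supersolution for each step function in (2.5). For fixed $r$, put $P=4/r$ and, in $B_\rho$,
$$a=r\eta,\qquad w=\frac{(r-\tau)_+}{a},\qquad J(w)=\int_0^w\min\{1,y^P\}\,dy,\qquad N_r=aJ(w).$$
Then
$$(\partial_t-\Delta)N_r=J'(w)+\big(J(w)-wJ'(w)\big)(a_t-\Delta a)-w^2J''(w)\frac{|\nabla a|^2}{a}.$$
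The middle term is a product of two non-positive factors, and $|\nabla a|^2\le a/P$. The right side is therefore at least $w^P(1-w)\geq 0$ where $w<1$, and at least $1$ where $w>1$. Since $w>1$ exactly when $r>q$,
$$(\partial_t-\Delta)N_r\ge\mathbf 1_{\{r>q\}}.$$

Define
$$\overline u=(1-\eta)\Phi(r_0)+g(r_0)\big((1-\eta)r_0-\tau\big)+\int_0^{r_0}N_r\,d\nu(r).$$
Only values $r>\tau$ contribute to the integral, so $\overline u_t$ and $D^2\overline u$ are locally bounded in $B_\rho\times(t_0,T')$. By (2.5),
$$\overline u_t-\Delta\overline u\ge g(q)=f(\Phi(q)). \tag{2.7}$$

*Step 3.* We claim that
$$(1-\eta)\Phi(q)\le\overline u\le\Phi(q). \tag{2.8}$$
From the definition of $J$,
$$N_r-(1-\eta)(r-q)_+=\frac a{P+1}\min\{1,w\}^{P+1}.$$
With (2.6), this gives the lower bound. For $\tau<r<q$ we have
$$1-w=\frac{(1-\eta)(q-r)}{r\eta}\ge\frac{q-r}q,\qquad\text{so}\qquad w^P\le e^{-4(1/r-1/q)}.$$
Let $h(r)=r^2e^{-4(1/r-1/q)_+}$. Since $a/(P+1)\le r^2\eta/4$, (2.6) and Fubini's theorem give
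$$\overline u-(1-\eta)\Phi(q)\le\frac\eta4\int_0^{r_0}h\,d\nu\le\frac\eta4\int_0^{r_0}h'g\,dr.$$
Now $h'\le1$ on $(q,r_0)$, and $h'\le5e^{-4(1/r-1/q)}$ on $(0,q)$. By (2.4), $Z'(\xi)\le\Phi(q)e^{\xi-1/q}$ for $\xi\ge1/q$. Substituting $\xi=1/r$ on $(0,q)$, we obtain
$$\int_0^{r_0}h'g\,dr\le\Phi(q)+5\int_{1/q}^\infty Z'(\xi)e^{-4(\xi-1/q)}\,d\xi\le\frac83\Phi(q).$$
This proves (2.8).

*Step 4.* By (2.7), (2.8) and (M), $\overline u$ is a supersolution of (1.1). By (2.8) it extends continuously to $\partial B_\rho$, where it equals $\Phi(\tau)\ge u$. At time $t_0$ we have $\overline u\ge(1-\alpha)s$, where $s=\Phi(\tau_0/(1-\alpha))$. If $c_0$ is small, then $s$ is large and (2.1) gives
$$H((1-\alpha)s)\le\tau_0+2\alpha\tau_0+\frac{\alpha s}{f(s/2)}\le\tau_0+\alpha.$$
Hence $u(t_0)\le\overline u(t_0)$, and comparison yields $u\le\overline u\le\Phi(q)$. ∎

For the rest of this subsection $\tau=T-t$. We measure the lag of $u$ behind $\Phi(\tau)$ by
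$$\Theta(\rho)=\limsup_{t\to T}\frac{\tau}{H\big(\max_{\overline B_\rho}u(t)\big)}.$$
The next lemma is a discrete form of the inequality $\Theta'\ge\sqrt{\Theta(1-\Theta)}$. The corresponding equation gives the profile found in [6] for the logarithmic model.

**Lemma 2.4.** *Let $\Lambda<1$, $\Theta(\rho)<\gamma<1$ and $0<d<\rho$. Put*
$$h=\Big(\sqrt\gamma-\tfrac d2\sqrt{1-\gamma}\Big)_+.$$
*Then $\Theta(\rho-d)\le h^2$. If $h=0$, then $u$ is bounded on $B_{\rho-d}\times(0,T)$.*

*Proof.* Write $\kappa=1-\gamma$. Choose $\beta,\beta'$ with $\max\{\Theta(\rho),h^2\}<\beta<\beta'<\gamma$, so that $\sqrt{\beta'}-h<d\sqrt\kappa/2$. For some $\rho'\in(\rho-d,\rho)$ and $\varepsilon\in(0,1)$, there is then a smooth, radially non-decreasing function $\psi$ on $\mathbb R^n$ with
$$\psi=h\ \text{ on }B_{\rho-d},\qquad\psi=\sqrt{\beta'}\ \text{ outside }B_{\rho'},\qquad4|\nabla\psi|^2\le(1-\varepsilon)\kappa.$$
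Decrease $\varepsilon$ so that $(1-\varepsilon)^2\gamma\ge\beta'$. Since $\psi$ is non-negative with bounded second derivatives, $|\nabla\psi|^2\le C\psi$. Thus $\theta=\psi^2$ satisfies
$$|\nabla\theta|^2\le(1-\varepsilon)\kappa\theta,\qquad\Delta\theta\le C\sqrt\theta.$$

*Step 1.* Let $y(t)=Z(\beta/\tau)$. For $t_1$ close to $T$, we have $u\le y$ on $\overline B_\rho\times[t_1,T)$. By (2.2), $\beta y'=f(y)$, so $u-\beta y$ is subcaloric there. Hence
$$u(x,t)-\beta y(t)\le y(t_1)+y(t)\,p_{B_\rho}(x,t-t_1).$$
Take $t_1$ so close to $T$ that the last factor is at most $(\gamma-\beta)/2$ on $\overline B_{\rho'}$. Since $y(t)\to\infty$,
$$u\le\gamma Z(\beta/\tau)\qquad\text{on }\overline B_{\rho'}\text{, for }t\text{ close to }T. \tag{2.9}$$

*Step 2.* For $\xi\ge\xi_0$ define
$$W(\xi)=\gamma\int_0^\infty Z(\xi+\kappa r)e^{-r}\,dr.$$
By (2.4), $\gamma Z\le W\le\gamma Z/(1-\kappa)=Z$. Integration by parts gives $\kappa W'=W-\gamma Z$, and hence $\kappa W''=W'-\gamma Z'$. By (2.2) and (M), $\xi^2Z'(\xi)$ is non-decreasing. Consequently, for large $\xi$,
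$$W'(\xi)\ge\gamma Z'(\xi)\int_0^\infty\Big(\frac{\xi}{\xi+\kappa r}\Big)^2e^{-r}\,dr\ge(1-\varepsilon)\gamma Z'(\xi).$$

*Step 3.* Let $\tau_0$ be small and $\tau_1=\tau_0(\beta'-\beta)/\beta$. For $0<\tau\le\tau_0$ put
$$\xi(x,t)=\frac{\theta(x)}\tau+\frac{\beta'-\theta(x)}{\tau+\tau_1}.$$
Then $\xi\ge\beta/\tau_0$ and $\xi_t\ge\theta/\tau^2$. The Cauchy–Schwarz inequality gives $\xi^2\le\beta'\xi_t$. If $\tau_0$ is small enough, it follows that
$$l:=\frac{|\nabla\xi|^2}{\kappa\xi_t}\le1-\varepsilon,\qquad\Delta\xi\le C\sqrt{\xi_t}\le\varepsilon\xi_t.$$
By Step 2,
$$\begin{aligned}(\partial_t-\Delta)W(\xi)&\ge\xi_t\big[(1-\varepsilon-l)W'+l\gamma Z'\big]\ge(1-\varepsilon)^2\gamma\,\xi_tZ'\\&\ge\xi^2Z'(\xi)=f(Z(\xi))\ge f(W(\xi)).\end{aligned}$$
We have $\xi\ge\beta/\tau$ both on $\partial B_{\rho'}$ and when $\tau=\tau_0$. So (2.9) and comparison give $u\le W(\xi)\le Z(\xi)$ in $B_{\rho'}$. That is, $\tau/H(u)\le\tau\xi$. On $\overline B_{\rho-d}$ we have $\tau\xi\to h^2$ as $t\to T$, and if $h=0$ then $\xi\le\beta'/\tau_1$ there. ∎

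**Theorem 2.5** (Non-degeneracy.) *Let $\rho>\pi\Lambda$. If $u<\Phi(T-t)$ on $\overline B_\rho(x_0)$ for all $t$ close to $T$, then $x_0\notin\Sigma$.*

*Proof.* Normalise so that $x_0=0$, $\Lambda<1$ and $\rho>\pi$. Apply Lemma 2.3 with $T'=T$, choosing first $d$, then $\tau_0$, and then $\alpha$ small. After decreasing $\rho$ slightly, we have $\rho>\pi$ and $\Theta(\rho)<\sin^2a$ for some $a\in(0,\pi/2)$.

Let $k=a/N$ and $d=2k+2k^2/\cos a$, where the integer $N$ is so large that $Nd<\pi$. For $0<a'\le a$,
$$\sin a'-\tfrac d2\cos a'\le\sin a'-k\cos a'-k^2<\sin(a'-k).$$
Lemma 2.4 and induction give $\Theta(\rho-jd)<\sin^2(a-jk)$ for $0\le j<N$. In one more application we have $h=0$, so $u$ is bounded on $B_{\rho-Nd}\times(0,T)$. ∎

The next criterion requires no bound on $u$ at all. It asks only that the solution be larger somewhere else.

**Theorem 2.6** (Localisation.) *Let $\rho>\pi\Lambda$ and $D=\overline B_\rho(x_0)$. Suppose there is a closed ball $B\subset\Omega$, of any positive radius, such that*
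$$\max_Du(t)<\min_Bu(t)\qquad\text{for all }t\text{ close to }T.$$
*Then $x_0\notin\Sigma$.*

*Proof.* Normalise as before. If $\min_Bu(t)$ stays bounded, there is nothing to prove. Otherwise, use the inequality
$$u(x,t')\ge(1-p_B(x,t'-t))\min_Bu(t),\qquad t'>t.$$
It shows that, after halving the radius of $B$, we have $\min_Bu(t)\to\infty$.

Put $m=H(u)-\tau$, $\mu(t)=\max_Bm(t)$ and $\mu^*(t)=\sup_{t'\ge t}\mu(t')$. Then $\mu(t)\to0$, so $\mu^*\ge0$. By hypothesis $m>\mu(t)$ on $D$. By Theorem 2.5, it suffices to show that $m>0$ on some ball $\overline B_{\rho'}$ with $\rho'>\pi$, for all $t$ close to $T$.

By Lemma 2.1(a), $m$ is subcaloric in $B$. Thus, for $t<t'<T$,
$$-(T-t')\le m(x,t')\le\mu(t)+\big(\mu^*(t)-\mu(t)\big)p_B(x,t'-t).$$
Evaluate at the centre of $B$ and let $t'\to T$. For some $c>0$ and all $t$ close to $T$, this gives
$$\mu(t)\ge-e^{-c/\tau}\mu^*(t). \tag{2.10}$$
If $\mu^*$ vanishes near $T$, then $m>0$ on $D$ and we are done.

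Otherwise there are times $t_0$, arbitrarily close to $T$, with $\mu(t_0)=\mu^*(t_0)=:\mu_0\in(0,1)$. By (2.10), on $D$ we have
$$m(t_0)\ge\mu_0,\qquad m(t)\ge-\mu_0e^{-c/\tau}\quad\text{for }t_0\le t<T. \tag{2.11}$$
Put $\tau_k=2^{-k}(T-t_0)$, $t_k=T-\tau_k$ and $b_k=\mu_0e^{-c/\tau_k}$. Define
$$\rho_0=\rho,\quad\rho_{k+1}=\rho_k-\tau_k^{1/4},\qquad\alpha_0=\mu_0\tau_0,\quad\alpha_{k+1}=\alpha_k\tau_k/16.$$
For small $\tau_0$ we have $\alpha_k\le\tau_k$ and
$$\alpha_{k+1}\ge\mu_0(\tau_k/16)^{k+2}\ge\mu_0\exp(-C\log^2\tau_k).$$
We may therefore take $t_0$ so close to $T$ that $\inf_k\rho_k>\pi$, and that $\tau_k\le c_0\tau_k^{1/2}$ and $b_k\le\alpha_{k+1}$ for every $k$.

Suppose that $m(t_k)\ge\alpha_k$ on $\overline B_{\rho_k}$, as is true for $k=0$. By (2.11), Lemma 2.3 applies from time $t_k$ with $T'=T-b_k$, $d=\tau_k^{1/4}$ and $\alpha=\alpha_k$. On $\overline B_{\rho_{k+1}}\times[t_k,t_{k+1}]$ it gives
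$$m\ge(1+\alpha_k/2)(\tau-b_k)-\tau\ge\alpha_k\tau_k/4-2b_k\ge\alpha_{k+1}.$$
By induction, $m>0$ on $\overline B_{\rho'}\times[t_0,T)$ with $\rho'=\inf_k\rho_k$. ∎

### 2.4 The Trichotomy

**Theorem 2.7** (Trichotomy.) *Assume (M) and (B), and let $T<\infty$.*

(a) *Let $\Omega=\mathbb R^n$, and let $\phi$ be radially non-increasing and not a.e. constant. Then $\Sigma=\{|x|\le R\}$, where*
$$\Lambda\le R\le\pi\Lambda.$$
*Thus $\Sigma$ is a point if $\Lambda=0$, a ball of finite positive radius if $0<\Lambda<\infty$, and $\mathbb R^n$ if $\Lambda=\infty$. For $\Omega=B_\varrho$ and radially non-increasing $\phi$, we have $\min\{\varrho,\Lambda\}\le R\le\pi\Lambda$.*

(b) *Let $\Omega=\mathbb R^n$, and let $\phi$ have compact support, with convex hull $K\subset\overline B_{R_0}$. Then, for some $x_*\in K$,*
$$\{|x-x_*|\le\Lambda\}\subset\Sigma\subset\{|x|\le2R_0+\pi\Lambda\}.$$
*In particular, $\Sigma$ is bounded if $\Lambda<\infty$, and $\Sigma=\mathbb R^n$ otherwise. If $\Lambda=0$, then $\Sigma\subset K$.*

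*Proof.* (a) By Lemma 2.1(b), $\Sigma$ is a closed ball about the origin, and the origin is the only maximum point of $u(t)$. The lower bound follows from Theorem 2.2. If $|x_0|>\pi\Lambda$, choose $\rho\in(\pi\Lambda,|x_0|)$. Theorem 2.6 applies with $B$ a small ball about the origin, so $x_0\notin\Sigma$.

(b) If $y\notin K$, its projection onto $K$ is strictly closer than $y$ to every point of $K$. By Lemma 2.1(c), $u(t)$ attains its maximum in $K$ and only there. This gives the first inclusion, directly if $\Lambda=0$ and by Theorem 2.2 otherwise.

Lemma 2.1(c) also gives $u(y,t)<u(x,t)$ whenever $|y|>|x|+2R_0$. The second inclusion then follows from Theorem 2.6 as in (a). Finally, if $\Lambda=0$ and $x_0\notin K$, apply Theorem 2.6 to small balls about $x_0$ and about its projection onto $K$. ∎

## 3. Special Cases

### 3.1 Convex Source Terms

For convex sources, $\Lambda$ is determined up to a constant factor by
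$$b=\liminf_{s\to\infty}\frac{f(s)}{s\log^2s}\in[0,\infty].$$

**Lemma 3.1.** *If $f$ is convex, then $\dfrac1{2\sqrt b}\le\Lambda\le\dfrac2{\sqrt b}$.*

*Proof.* The function $\sigma(s)=s/f(s)$ is non-increasing, and $H(s)=\int_{\log s}^\infty\sigma(e^v)\,dv$. If $0<b'<b$, then for large $s$,
$$H(s)\le\int_0^\infty\min\Big\{\sigma(s),\frac1{b'v^2}\Big\}\,dv=2\sqrt{\sigma(s)/b'}.$$
This gives the upper bound.

For the lower bound we may assume $\Lambda<\infty$. Integrating (2.2) gives $H(s)\log s\le\Lambda^2+o(1)$. Since $H(\sqrt s)\ge\frac12\sigma(s)\log s$, it follows that $\frac14\sigma(s)\log^2s\le\Lambda^2+o(1)$. ∎

**Corollary 3.2.** *Let $f$ be convex, $\Omega=\mathbb R^n$, and $\phi$ as in Theorem 2.7(a). Then $\Sigma$ is a single point if and only if $f(s)/(s\log^2s)\to\infty$. It is a ball of finite positive radius if and only if $0<b<\infty$, and it is $\mathbb R^n$ if and only if $b=0$.*

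**Example 3.1.** Let $f$ satisfy (M) and $f(s)\sim s\log^2s$ as $s\to\infty$, so that $\Lambda=1$. Convexity is not needed here. We show that $R=\pi$ in Theorem 2.7(a) when $\Omega=\mathbb R^n$. This agrees with [6] for the model equation, and shows that the constant $\pi$ cannot be lowered. Only $R\ge\pi$ remains to be proved.

Fix a small $a>0$. For $0\le s\le1-a^2$ put
$$v(s)=\frac{1-s}{(1-s)^2+a^2},\qquad X(s)=2(1-a)\Big(\arctan\frac a{1-s}-\arctan a\Big).$$
Then $v>0$, $v(0)<1$ and $v'+X'^2/4<v^2$.

Let $z=e^L$ be large and $t_0=t_z+a^2/(2L)$. Since $H(z)\sim1/L$, Lemma 2.1(d) gives $t_0+(1-a^2)/L<T$. Together with the linear heat flow, it also gives, for fixed $\delta>0$,
$$u(t_0)\ge\exp\big\{L\big(1-\delta^2/(2a^2)-o(1)\big)\big\}\qquad\text{on }B_\delta.$$

With $s=L(t-t_0)$, $y=x-X(s)e_1$ and $\chi(y)=(1-|y|^2/\delta^2)_+^2$, define
$$w=\exp\big\{L\big(v(s)-X'(s)y_1/2\big)\big\}\,\chi(y).$$
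Where $\chi>0$,
$$\frac{w_t-\Delta w}w=L^2\Big(v'+\frac{X'^2}4-\frac{X''y_1}2\Big)-\frac{\Delta\chi}\chi.$$
Where $\chi\le L^{-3}$, we have $\Delta\chi/\chi\ge L^3/\delta^2$ for large $L$, so the right side is negative. Elsewhere $\Delta\chi/\chi\ge-C/\delta^2$ and $f(w)/w\ge L^2\big((v-C\delta)^2-o(1)\big)$.

Hence, for small $\delta$ and all large $L$, the function $w$ is a subsolution with $w(t_0)\le u(t_0)$. Letting $L\to\infty$ shows that $X(1-a^2)e_1\in\Sigma$. Finally, $X(1-a^2)\to\pi$ as $a\to0$.

### 3.2 Source Terms Between Two Powers

Without convexity, power growth does not by itself localise blow-up.

**Proposition 3.3.** *Let $1<p<q$, and consider sources satisfying (M) and $s^p\le f(s)\le s^q$ for large $s$.*

(a) *If $q(2-p)<p$, then $\Lambda=0$ for every such $f$. If $p\ge2$, the upper bound on $f$ is not needed.*

(b) *If $q(2-p)>p$, then $\Lambda=\infty$ for some such $f$.*

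*Proof.* (a) For large $s$,
$$H(s)\le\int_0^\infty\min\{1/f(s),z^{-p}\}\,dz=\frac p{p-1}f(s)^{1/p-1}.$$
Thus $f(s)H(s)^2/s\le Cf(s)^{2/p-1}/s\to0$.

(b) Let $s_1$ be large and $s_{k+1}>s_k^{q/p}$. Put $f=s_k^q$ on $[2s_k,s_k^{q/p}]$, let $f$ be linear on $[s_k,2s_k]$, and put $f(s)=s^p$ elsewhere, so that $f$ is continuous. Then $f$ satisfies (M) and the required bounds. Since $H(2s_k)\ge(s_k^{q/p}-2s_k)s_k^{-q}$,
$$\frac{f(2s_k)H(2s_k)^2}{2s_k}\ge c\,s_k^{q(2-p)/p-1}\to\infty.\qquad∎$$

For example, there is a non-decreasing source between $s^{3/2}$ and $s^4$ for which every solution with compactly supported data that blows up does so at every point of $\mathbb R^n$. For each of the two bounding powers, $\Lambda=0$.

### 3.3 One Space Dimension

The next result extends the finiteness theorem of Chen and Matano [4] to the optimal class of monotone sources. The argument for the convergence of critical points is theirs.

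**Corollary 3.4.** *Let $\Omega=\mathbb R$, and let $\phi$ have compact support. Then $\Sigma$ is finite if $\Lambda=0$, and contains an interval if $\Lambda>0$.*

*Proof.* By Theorem 2.7(b), we need only consider $\Lambda=0$. We use Angenent's theorem [1]. If $w_t=w_{xx}+c(x,t)w$ on a rectangle, with $c$ bounded and $w\ne0$ on the lateral sides, then after the initial time the number of zeros of $w(t)$ is finite and non-increasing. It drops whenever $w(t)$ has a multiple zero.

By reflection and Hopf's lemma, $u_x\ne0$ outside the convex hull $K$ of $\operatorname{supp}\phi$. So, for $t$ close to $T$, the zeros of $u_x$ are simple and form finitely many continuous curves in $K$.

Let $a$ be any point other than the midpoint of $K$, and put $w=u(a+x,t)-u(a-x,t)$. On compact subintervals of $(0,T)$ we have $S(t)\phi\le u\le CS(t)\phi$, and hence
$$\log u(y,t)=-\operatorname{dist}(y,K)^2/(4t)+o(|y|)\qquad\text{as }|y|\to\infty.$$
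Thus $w\ne0$ for large $|x|$. Since $w(0,t)=0$, the derivative $w_x(0,t)=2u_x(a,t)$ vanishes for only finitely many $t\in[T/2,T)$. Each of the curves therefore has a limit as $t\to T$.

If $x_0$ is not one of these limits, then $u_x$ has a fixed strict sign near $x_0$ for $t$ close to $T$. Theorem 2.6 gives $x_0\notin\Sigma$. ∎

### 3.4 Blow-up at Space Infinity

On $\mathbb R^n$ one always has $T\ge H(\|\phi\|_\infty)$. Solutions for which equality holds can blow up at space infinity alone, as Lacey [11] and Giga and Umeda [9] showed for particular classes of problems.

**Corollary 3.5.** *Let $\Omega=\mathbb R^n$ and $\Lambda<\infty$. If $\phi$ is not a.e. constant and $T=H(\|\phi\|_\infty)$, then $\Sigma$ is empty.*

*Proof.* The strong maximum principle gives $u<\Phi(T-t)$ for $t>0$. Theorem 2.5 therefore applies at every point. ∎

## 4. Concluding remarks

Single-point, regional and total blow-up are separated by one explicit quantity throughout the class of monotone, locally Lipschitz sources. Monotonicity is used in an essential way. It makes $H(u)+t$ subcaloric, and it makes the measure in the decomposition (2.5) positive.

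Theorem 2.7 also applies to the non-negative $L^1$-solutions of [14], under the integral condition for uniqueness given there. Such a solution is bounded for positive times before $T$, and it is the increasing limit of the solutions with data $\min\{\phi,k\}$. It therefore satisfies Lemma 2.1, which is the only way the initial datum enters the proof.

Two problems remain. When $0<\Lambda<\infty$, we have found the radius exactly only in Example 3.1, and it is natural to ask for a general formula. When $\Lambda=0$ and $n\ge2$, we have confined the blow-up set of compactly supported data to the convex hull of the support, but without radial symmetry we have not shown that it has measure zero. For subcritical powers this follows from the work of Velázquez [19]. Theorem 2.2 shows that $\Lambda=0$ is necessary for any such result.
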